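\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=27truemm]{geometry}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
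\numberwithin{equation}{section}

\title{The distinction problem for the inner forms of $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and let $A$ be any central simple $F$-algebra. We prove a formula for the dimension of the space of $\SL_1(A)$-invariant linear forms on each irreducible representation of $\SL_1(A\otimes_FE)$. For generic $L$-packets the formula involves only the enhanced Langlands parameter. For the other packets it reduces the problem to the corresponding one for $A^\times$. When $A\otimes_FE$ is split, we locate the distinguished representations relative to a Whittaker datum.
\end{abstract}
\maketitle
\subsection*{Keywords} Galois distinction, inner forms, $L$-packets, multiplicity formula
\subsection*{MSC(2020)} 22E50$\cdot$11F70
\tableofcontents

\section{Introduction}
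Let $F$ be a $p$-adic field and $E=F[\sqrt\varpi]$ a quadratic extension, with Galois involution $\sigma:x\mapsto\bar x$. Given a reductive $F$-group $\mathbf H$ and a character $\alpha$ of $\mathbf H(F)$, a smooth representation $\pi$ of $\mathbf H(E)$ is \emph{$\alpha$-distinguished} if $\Hom_{\mathbf H(F)}(\pi,\alpha)\ne0$. We omit $\alpha$ when it is trivial. Prasad \cite{Pr} has conjectured a formula for the dimension of this space for pure inner forms of quasi-split groups; see also \cite[Conjecture 3.18]{BP25}. The non-split inner forms of $\SL_n$ are not pure. This paper treats all inner forms of $\SL_n$.

Let $A$ be a central simple $F$-algebra of degree $n$. Fix an integer $r$ such that $\iota=r/n$ represents its Hasse invariant. Put $A_E=A\otimes_FE$ and
\[\tG=A_E^\times,\qquad \tH=A^\times,\qquad G=\SL_1(A_E),\qquad H=\SL_1(A).\]
For $A=M_n(F)$, the multiplicities $\dim\Hom_H(\tau,\C)$ were found by Anandavardhanan and Prasad \cite{AP03,AP18} for generic $\tau$. Anandavardhanan and Matringe \cite{AM} extended the description of the distinguished members to unitary packets. To our knowledge, the only non-split algebra that has been settled is the quaternion division algebra $D$, where Lu used theta lifts to prove the following.

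\begin{thm}[{\cite[Theorem 1.3]{Lu}}]
Let $\tau$ be an infinite-dimensional irreducible representation of $\SL_2(E)$ distinguished by $\SL_1(D)$. Its multiplicity is $2$ if it is an irreducible principal series, or is square-integrable and lies in a packet with two members. In the other cases its multiplicity is $1$.
\end{thm}

\begin{rem}
For general $A$, Beuzart-Plessis \cite{BP18} expresses the multiplicity of a square-integrable representation as an integral of its character. He deduces that the multiplicity of a stable sum is invariant under transfer between inner forms. Our concern is how that total is shared among the members of a packet. Choiy and Patel \cite{CP} study a different, non-Galois, subgroup of $\SL_m(D)$.
\end{rem}

Every $L$-packet $\Pi_\phi$ of $G$ consists of the constituents of $\pi|_G$, for an irreducible representation $\pi$ of $\tG$ with unitary central character. Let $\phi:WD_E\to\GL(V)$, $V=\C^n$, be the parameter of $\pi$. We view characters of $E^\times$ as characters of $\tG$ and of $W_E$, and similarly over $F$. Write $\alpha_E=\alpha\circ N_{E/F}$. As in \cite{AP03,AP18}, put
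\[Z_\pi=\{\chi:\pi\otimes\chi\cong\pi\},\qquad Y_\pi=\{\chi\in Z_\pi:\chi|_{F^\times}=1\},\qquad X_\pi=\{\alpha:\Hom_{\tH}(\pi,\alpha)\ne0\}.\]

A \emph{$\chi$-operator} on a representation $R$ is an invertible linear map $T$ with $TR(g)=\chi(g)R(g)T$ for all $g$. Let $\cS_\phi$ be the component group of the group of all $s\in\SL(V)$ that are $\chi$-operators for some $\chi=\chi_s$. By Hiraga and Saito, $\cS_\phi$ acts on $\pi$ by $\chi_s$-operators $T_s$, and
\[\Pi_\phi=\{\tau_\rho=\Hom_{\cS_\phi}(\rho,\pi)\}.\]
Here $\rho$ runs over the irreducible representations of $\cS_\phi$ on which each scalar $z\in\mu_n$ acts by $z^{2r}$. The action $s\mapsto T_s$ is unique up to a character of $Z_\pi$. We call a choice of it a \emph{normalization}.

Fix $w\in W_F\setminus W_E$. A bilinear form $B$ on $V$ is \emph{$\alpha$-orthogonal} if, for all $x\in WD_E$,
\begin{equation}\label{orth}
B(\phi(x)u,\phi(wxw^{-1})v)=\alpha(x)B(u,v),\qquad B(u,\phi(w^2)v)=\alpha(w)B(v,u).
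\end{equation}
Every irreducible constituent of $V$ is the twist of a tempered one by $|\cdot|^a$, for a real \emph{exponent} $a$. Fix a decomposition $V=V_+\oplus V_0\oplus V_-$ into subrepresentations as follows. The summand $V_0$ contains one copy of each constituent of exponent $0$ and odd multiplicity. The remaining copies of each constituent of exponent $0$ are shared equally between $V_+$ and $V_-$. The other constituents go to $V_\pm$ according to the sign of their exponent.

Let $\cB_\alpha$ be the set of non-degenerate $\alpha$-orthogonal forms with $B(V_i,V_j)=0$ unless $i=-j$. It is Zariski open in a vector space, hence connected or empty. Therefore
\[\cF_\alpha=\operatorname{span}\{f:\cB_\alpha\to\C\text{ continuous}: f(B)^n=(\det B)^r\}\]
has dimension at most one. Put $B^s=B(s\,\cdot,s\,\cdot)$. The group $\cS_\phi$ acts on $\bigoplus_\alpha\cF_\alpha$ by $(sf)(B)=f(B^s)$, using representatives $s$ that preserve $V_+,V_0,V_-$; see Lemma \ref{forms}.

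When $G=\SL_n(E)$ there is a preferred normalization. This happens in two cases.
\begin{itemize}
\item If $A=M_n(F)$, take $r=0$ and let $\psi$ be a nontrivial character of $E/F$.
\item If $A=M_m(D)$, $n=2m$, take $r=m$ and $\psi=\psi_F\circ\mathrm{tr}_{E/F}$ with $\psi_F\neq1$. Let $\epsilon\in F^\times\setminus N_{E/F}E^\times$ be the image of $w$, and realize
\begin{equation}\label{J}
A=\{x\in M_n(E):xJ=J\bar x\},\qquad J=\begin{pmatrix}0&\epsilon1_m\\1_m&0\end{pmatrix}.
\end{equation}
\end{itemize}
For $\chi\in Z_\pi$, exactly one $\chi$-operator on the standard module of $\pi$ fixes its $\psi$-Whittaker functional. It induces an operator $T^\psi_\chi$ on $\pi$. The \emph{Whittaker normalization} is $T_s=T^\psi_{\chi_s}$. For generic $\pi$ it makes $\tau_{\mathbf 1}$ the $\psi$-generic member.

\begin{thm}\label{main}
Let $A$ be any central simple $F$-algebra, and $\pi$ any irreducible representation of $\tG$ with unitary central character.
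\begin{enumerate}[(i).]
\item There is a normalization such that, for every $\tau_\rho\in\Pi_\phi$,
\[\dim\Hom_H(\tau_\rho,\C)=\dim\Hom_{\cS_\phi}\Big(\rho,\bigoplus_{\alpha\in X_\pi}\cF_\alpha\Big).\]
\item One has $X_\pi\subset\{\alpha:\cF_\alpha\ne0\}$. Equality holds if the standard module of $\pi$ is irreducible, in particular if $\phi$ is tempered or generic.
\item If $A_E$ is split, then (i) holds for the Whittaker normalization.
\end{enumerate}
\end{thm}

A change of normalization only twists the labels $\rho$ by one character. So (i) determines the list of multiplicities in the packet. Non-degenerate forms satisfying \eqref{orth} for some $\alpha$, taken up to scalars, are the extensions of the projective parameter to a parameter of $\mathrm{SU}_n$ over $F$. Thus for $r=0$ and generic $\pi$ we recover the count of \cite{AP18}, and the algebra $A$ enters through the branch of $(\det B)^{r/n}$. For non-unitary, non-generic $\pi$ the result appears to be new even for $A=M_n(F)$.

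For square-integrable packets the formula can be evaluated in closed form. If $\phi$ is irreducible and $\xi,\chi\in Z_\pi$, let $\langle\xi,\chi\rangle=tst^{-1}s^{-1}\in\mu_n$, where $t$ is a $\xi$-operator and $s$ is a $\chi$-operator on $V$. Let $Z_\pi^\sigma$ be the group of $\sigma$-invariant elements of $Z_\pi$, and put
\[Y_{\pi,r}=\{\chi\in Y_\pi:\langle\xi,\chi\rangle^r=1\text{ for all }\xi\in Z_\pi^\sigma\}.\]

\begin{thm}\label{discrete}
Let $\pi$ be square-integrable, and suppose that $\Pi_\phi$ has an $H$-distinguished member. Then exactly $|\Pi_\phi|/|Y_{\pi,r}|$ members are $H$-distinguished, and each of them has multiplicity
\[\frac{|Z_\pi^\sigma|\,|Y_{\pi,r}|}{\sqrt{|Z_\pi|\,|\Pi_\phi|}}.\]
\end{thm}

For $n=2$ the nonzero multiplicities in any one packet are equal \cite{Lu}. This fails for tempered packets in higher degree; see Remark \ref{example}.

We start from the decomposition of $\Hom_H(\pi,\C)$ into lines indexed by $X_\pi$, as in \cite{AP03}. The problem is to compare the eigenvalues of a $\chi$-operator on two of these lines. In \cite{AP03,AP18,AM} Whittaker models show that the eigenvalues agree. For non-split $A$ they need not agree. We attach a Heisenberg group to the two lines and globalize it. A product formula then moves the question to a place that splits in the quadratic extension, where the ratio of the eigenvalues is a commutator computed by Hiraga and Saito. The global periods are nonzero by a theorem from the preprint of Matringe, Offen and Yang \cite{MOY}.

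\begin{rem}
Part (ii) concerns $(\tG,\tH)$, and we claim no novelty for it; compare \cite{Ma11,Gu,Su,MOY}. When the standard module is reducible we do not determine $X_\pi$. That is the classification problem for $(\tG,\tH)$, solved for unitary representations of $\GL_n(E)$ in \cite{Ma14}.
\end{rem}

Section 2 collects the local and global tools and proves part (ii). Section 3 proves the rest of Theorem \ref{main}, deduces Theorem \ref{discrete}, and ends with a table and an example.

\section{Parameters and Periods}
\subsection{$L$-packets}
We normalize the sign of the Hasse invariant, for all local fields at once, so that the central character in the next theorem is $z^{r'}$ rather than $z^{-r'}$. With either sign, invariants double under a quadratic extension and have sum zero over a number field.

\begin{thm}[{\cite[Lemma 12.5]{HS}, \cite[\S\S2--3]{ABPS}}]\label{HS}
Let $C$ be a central simple algebra of degree $n'$ and invariant $r'/n'$ over a $p$-adic field. The irreducible representations $\pi$ of $C^\times$ correspond to the $n'$-dimensional parameters $\phi$ whose constituents $U$ all satisfy $(r'/n')\dim U\in\Z$. There is an action $s\mapsto T_s$ of $\cS_\phi$ on $\pi$ by $\chi_s$-operators, with $T_z=z^{r'}$ for $z\in\mu_{n'}$. It is unique up to a character of $Z_\pi=\cS_\phi/\mathrm{im}(\mu_{n'})$. The map $\rho\mapsto\Hom_{\cS_\phi}(\rho,\pi)$ is a bijection from the irreducible $\rho$ with $\rho(z)=z^{r'}$ onto $\Pi_\phi$.
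\end{thm}

For $C=A_E$ we have $r'=2r$. In particular $2\iota\dim U\in\Z$ for every constituent $U$ of $V$.

\subsection{Bilinear forms}
The Asai representation $\As(V)$ of $WD_F$ is $V\otimes V$, where $x\in WD_E$ acts by $\phi(x)\otimes\phi(wxw^{-1})$ and $w$ acts by $v\otimes u\mapsto u\otimes\phi(w^2)v$. The $\alpha$-orthogonal forms are the elements of $\Hom(\As(V),\alpha)$. These definitions make sense for any group with a subgroup of index two. The functor $\As$ commutes with tensor products. It sends a character $\chi$ to its composite with the transfer, which for Weil groups is $\chi|_{F^\times}$. If $s$ is a $\chi$-operator and $B$ is $\alpha$-orthogonal, then $B^s$ is $\alpha\As(\chi)$-orthogonal.

Write $U^{[\alpha]}=(U^\sigma)^\vee\otimes\alpha_E$, and call $U$ $\alpha$-orthogonal if it has a non-degenerate $\alpha$-orthogonal form. By Schur's lemma, an irreducible $U\cong U^{[\alpha]}$ is either $\alpha$-orthogonal or $\alpha\omega_{E/F}$-orthogonal, and not both.

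\begin{lem}\label{forms}
One has $\cF_\alpha\ne0$ if and only if $V^{[\alpha]}\cong V$ and every constituent $U\cong U^{[\alpha]}$ of $V_0$ is $\alpha$-orthogonal with $\iota\dim U\in\Z$. The action of $\cS_\phi$ on $\bigoplus\cF_\alpha$ is well defined.
\end{lem}
\begin{proof}
Without the integrality condition, this is the criterion for $\cB_\alpha\ne\emptyset$. A point of $\cB_\alpha$ is then given by a scalar $b_U\neq0$ for each constituent $U\cong U^{[\alpha]}$ of $V_0$, and by invertible matrices $b'_U$. There is one matrix for each isotypic component of $V_+$, and one of size $1$ for each remaining pair $\{U,U^{[\alpha]}\}$ in $V_0$. Up to a constant,
\[\det B=\prod b_U^{\dim U}\prod(\det b'_U)^{2\dim U}.\]
Since $2\iota\dim U\in\Z$, a continuous $\iota$-th power exists exactly under the stated condition.

Each of $V_+,V_0,V_-$ is stable under twisting by $Z_\pi$. So every element of $\cS_\phi$ has a representative preserving them. If such a representative $s$ lies in $\Aut(\phi)$, it acts on $\cF_\alpha$ by
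\[\prod_U\det\big(s|\Hom(U,V)\big)^{2\iota\dim U}.\]
This is a character of $\Aut(\phi)$ whose $n$-th power is $\det^{2r}$. Hence it is trivial on the identity component of $\Aut(\phi)\cap\SL(V)$.
\end{proof}

\subsection{Induced representations}
We use three known facts.
\begin{enumerate}[(F1)]
\item For irreducible $\pi$ one has $\dim\Hom_{\tH}(\pi,\alpha)\le1$, and $\alpha\in X_\pi$ implies $V^{[\alpha]}\cong V$. See \cite{Fl91}, and \cite{Ma21} for the extension to inner forms, due to Coniglio-Guilloton.
\item A square-integrable $\pi$ is $\alpha$-distinguished if and only if $V$ is $\alpha$-orthogonal. See \cite{Ka,AKT,AR} for split $A$, and \cite{BP18,Ma21} in general.
\item Let $A=M_n(F)$ and $\psi|_F=1$, and let $\pi$ be unitary, generic and $\alpha$-distinguished. On the Whittaker model the equivariant form is $W\mapsto\int_{N_n(F)\backslash P_n(F)}W(p)\alpha(p)^{-1}dp$, where $P_n$ is the mirabolic subgroup. This is due to Flicker and Ok; see \cite[\S3.3]{AM}. It also holds for $E=F\times F$ \cite{Be}.
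\end{enumerate}
Let $\alpha\in X_\pi$ and $\chi\in Y_\pi$, and let $T$ be a $\chi$-operator on $\pi$. By (F1) there is a scalar $\lambda_\alpha(T)$ such that
\[\ell\circ T=\lambda_\alpha(T)\,\ell\qquad\text{for }\ell\in\Hom_{\tH}(\pi,\alpha).\]
The operator $T_\chi^\psi$ multiplies Whittaker functions by $\chi^{-1}$. Hence
\begin{equation}\label{whit}
\lambda_\alpha(T^\psi_\chi)=1\quad\text{in the situation of (F3).}
\end{equation}

A $\sigma$-stable Levi subgroup $M$ of $\tG$ is the centralizer of an embedding $F^a\times E^b\to A$. Thus
\[M=\prod_i(A_i)_E^\times\times\prod_j(C_j^\times\times\sigma C_j^\times),\qquad M^\sigma\cong\prod_iA_i^\times\times\prod_jC_j^\times,\]
with $A_i$ Brauer equivalent to $A$ and $C_j$ Brauer equivalent to $A_E$. Degrees $n_i,n_j'$ with $\sum n_i+2\sum n_j'=n$ occur exactly when all $\iota n_i$ and $2\iota n'_j$ are integers. They determine the embedding up to $\tH$-conjugacy, by Skolem--Noether.

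Let $P=MN$ be a parabolic subgroup and $\Sigma$ an irreducible representation of $M$. A $\chi$-operator $T_M$ on $\Sigma$ induces a $\chi$-operator $T$ on the normalized induction $\Ind_P\Sigma$, by $(Tf)(g)=\chi(g)^{-1}T_Mf(g)$.

\begin{lem}\label{induce}
Suppose that $\sigma M=M$, that $\sigma P$ is $P$ or the opposite parabolic $P^-$, and that $\chi|_{F^\times}=1$. Let $0\ne\ell_M\in\Hom_{M^\sigma}(\Sigma,\alpha)$ satisfy $\ell_M\circ T_M=\lambda\ell_M$. Then some nonzero $\ell\in\Hom_{\tH}(\Ind_P\Sigma,\alpha)$ satisfies $\ell\circ T=\lambda\ell$.
\end{lem}
\begin{proof}
Twist so that $\alpha=1$, and consider $\ell(f)=\int_{(P\cap\tH)\backslash\tH}\ell_M(f(h))\,dh$. If $\sigma P=P$, this is the usual nonzero form on a closed orbit.

If $\sigma P=P^-$, twist $\Sigma$ by unramified characters that $\sigma$ inverts. By \cite{BD} the integral converges in a cone and extends to a nonzero meromorphic family. We take its leading term at the trivial character along a generic line; see \cite[\S7]{Of}. In the compact picture $T$ does not depend on the twist.

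In both cases $\ell\circ T=\lambda\ell$, because $\chi$ is trivial on $\tH$.
\end{proof}

\begin{lem}\label{orbits}
Let $\alpha$ be unitary and suppose that $\Ind_P\Sigma$ is $\alpha$-distinguished.
\begin{enumerate}[(i).]
\item If $\Ind_P\Sigma$ is a standard module, then after conjugation $\sigma M=M$ and $\sigma P=P^-$, and $\Hom_{\tH}(\Ind_P\Sigma,\alpha)$ embeds in $\Hom_{M^\sigma}(\Sigma,\alpha)$. In particular it is a line.
\item If $\Sigma$ is square-integrable, then after conjugation $\sigma M=M$ and $\Hom_{M^\sigma}(\Sigma,\alpha)\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
The geometric lemma \cite{Of} filters $\Ind_P\Sigma$ by the finitely many $\tH$-orbits of conjugates of $P$. Replace $P$ by such a conjugate, and choose $M$ to contain a $\sigma$-stable maximal split torus. Put $L=M\cap\sigma M$. The contribution of this orbit is $\Hom_{L^\sigma}(\Sigma_L,\alpha)$, where $\Sigma_L$ is the normalized Jacquet module along $M\cap\sigma N$. No modulus character intervenes for a Galois pair \cite[\S6]{Of}.

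Suppose that the contribution is nonzero. Write $\Sigma$ as a tempered representation twisted by $\nu\in\mathfrak a_M^*$. Then $\Sigma_L$ has an exponent whose real part $\nu+\mu$ satisfies $\sigma(\nu+\mu)=-(\nu+\mu)$. By Casselman's criterion, $\mu$ is a non-negative combination of restrictions of roots in $M\cap\sigma N$. So $\mu$ is orthogonal to $\mathfrak a_M^*$, and $\sigma\mu$ is a non-negative combination of restrictions of roots in $N$.

In (i), $\nu$ is strictly dominant, and
\[|\nu|^2=(\nu+\mu,\nu)=-(\sigma\nu,\nu)-(\sigma\mu,\nu)\le-(\sigma\nu,\nu).\]
Since $\sigma$ is an isometry, $\sigma\nu=-\nu$. This gives $\sigma M=M$ and $\sigma P=P^-$. The conjugates of $P$ with this property form a single $\tH$-orbit, by the description of $\sigma$-stable Levi subgroups.

In (ii), $\nu=0$ and $\sigma\mu=-\mu$. Pairing with a strictly dominant element of $\mathfrak a_M^*$ gives $\mu=0$. As $\Sigma$ is square-integrable, this forces $L=M$.
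\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We show that the standard module of $\pi$ is $\alpha$-distinguished if and only if $\cF_\alpha\neq0$. Either condition forces $\alpha$ to be unitary. Lemmas \ref{forms}, \ref{induce} and \ref{orbits}(i) reduce us to tempered $\pi$. Such a $\pi$ is irreducibly induced from square-integrable representations, in any order.

If $\pi$ is $\alpha$-distinguished, apply Lemma \ref{orbits}(ii) and (F2). They divide the constituents of $V$, counted with multiplicity, into pairs $(U,U^{[\alpha]})$ and single $\alpha$-orthogonal constituents with $\iota\dim U\in\Z$. By Lemma \ref{forms}, such a division exists exactly when $\cF_\alpha\neq0$. Conversely, given a division, apply Lemma \ref{induce} first to each pair and then to the product.
\end{proof}

\subsection{Global periods}
The next lemma is well known.

\begin{lem}\label{galois}
Let $\Gamma$ be a finite group. Suppose given finitely many non-archimedean local fields $F_i$ of characteristic zero and continuous homomorphisms $\Gal_{F_i}\to\Gamma$. Then there are a totally complex number field $\FF$, distinct places $v_i$ with $\FF_{v_i}=F_i$, and a surjection $\Gal_\FF\to\Gamma$ inducing the given maps on decomposition groups.
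\end{lem}
\begin{proof}
Choose a totally complex $\FF_0$ having the $F_i$ as completions, and embed $\Gamma$ in a symmetric group $\mathfrak S_N$. The given maps define \'etale $F_i$-algebras of degree $N$. At auxiliary places choose unramified algebras of every cycle type. By weak approximation and Krasner's lemma, one polynomial over $\FF_0$ gives all these algebras. Its splitting field $\mathbb L$ has group $\mathfrak S_N$. Take $\FF=\mathbb L^\Gamma$, and take $v_i$ below a place of $\mathbb L$ at which the local homomorphism is the given one.
\end{proof}

Let $\EE/\FF$ be a quadratic extension of number fields. All cuspidal representations below are unitary. Their partial Rankin--Selberg and Asai $L$-functions do not vanish at $1$ \cite{Sh}. A cuspidal representation $\Pi$ of $\GL_k(\A_\EE)$ has a nonzero period over $\GL_k/\FF$ if and only if $L^S(\Pi,\As)$ has a pole at $1$ \cite{Fl88,FZ}. If $\Pi^\sigma\cong\Pi^\vee$, then this function or its twist by $\omega_{\EE/\FF}$ has such a pole.

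The following lemma is proved by the method of \cite{PS}, \cite[\S16]{SV} and \cite[Appendix A]{ILM}.

\begin{lem}\label{glob}
Let $S$ be a finite set of finite places of $\FF$, not all split in $\EE$. For $v\in S$ let $\delta_v$ be a distinguished square-integrable representation of $\GL_k(\EE_v)$. There is a cuspidal representation $\Pi$ of $\GL_k(\A_\EE)$, whose Asai $L$-function has a pole at $1$, such that $\Pi_v\cong\delta_v$ at the non-split $v\in S$ and $\Pi_v$ is an unramified twist of $\delta_v$ at the split $v\in S$.
\end{lem}
\begin{proof}
Add to $S$ a split place with $\delta_v$ supercuspidal. Let $\mathbb D$ be an algebra of degree $k$ over $\FF$ that is a division algebra at two split places $u,u'\notin S$ and is split elsewhere. The $\FF$-groups $\mathbf G=\mathbb D_\EE^\times/\mathbb G_m$ and $\mathbf H=\mathbb D^\times/\mathbb G_m$ are anisotropic. For factorizable $f\in C_c^\infty(\mathbf H(\A_\FF)\backslash\mathbf G(\A_\FF))$, put
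\[P_f(g)=\sum_{\gamma\in\mathbf H(\FF)\backslash\mathbf G(\FF)}f(\gamma g).\]
This is orthogonal to every automorphic representation with zero $\mathbf H$-period.

Let $f_u$ be the characteristic function of $\mathbf H_uK$, where $K$ is a compact open normal subgroup of $\mathbf G_u$. Let $g$ range over a compact subset of $\mathbf G_S$. On unfolding $\langle gP_f,P_f\rangle$, only finitely many $\gamma$ contribute, and they lie in the group $\mathbf H_uK$. For small $K$ only $\gamma=1$ remains, so $\langle gP_f,P_f\rangle$ is a constant positive multiple of $\langle gf_S,f_S\rangle$. Hence $L^2(\mathbf H_S\backslash\mathbf G_S)$ is weakly contained in the sum of the automorphic representations with nonzero period. It weakly contains $\delta_S$, by \cite{KT} at the non-split places and by the Plancherel formula at the split ones. So $\delta_S$ is a limit of components $\Pi_{j,S}$ of such automorphic representations.

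The cuspidal supports then converge \cite{Ta}. For large $j$, therefore, $\Pi_j$ has a supercuspidal component, and its Jacquet--Langlands transfer \cite{Ba} is cuspidal. By \cite{MS} its local exponents are at most $\frac12-\frac1{k^2+1}$ in absolute value. Disjoint subsegments of the segment of $\delta_v$ have centres at distance at least $1$. Hence $\Pi_{j,v}$ is an unramified twist of $\delta_v$ for large $j$. At non-split $v$ the central character is trivial on $\FF_v^\times$, which leaves finitely many twists. So $\Pi_{j,v}\cong\delta_v$ for large $j$.

The transfer $\Pi$ of such a $\Pi_j$ is conjugate self-dual, by (F1) and strong multiplicity one. By (F2), $\delta_v$ is not $\omega_{\EE_v/\FF_v}$-distinguished at a non-split $v\in S$. So the pole belongs to the untwisted Asai $L$-function.
\end{proof}

We need the following special case of \cite[Theorems 1.1 and 1.2]{MOY}.

\begin{thm}[Matringe--Offen--Yang]\label{MOY}
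Let $\FF$ be totally complex and let $\cA$ be a central simple $\FF$-algebra. Let $\Pi^\cA$ be a cuspidal representation of $(\cA\otimes\A_\EE)^\times$ whose Jacquet--Langlands transfer $\Pi$ is cuspidal, and suppose that $L^S(\Pi,\As)$ has a pole at $1$. At every place $v$ that is non-split in $\EE$ and ramified in $\cA$, suppose that $\Pi_v^\cA$ is tempered and $\cA_v^\times$-distinguished, with multiplicity-free parameter. Then $\Pi^\cA$ has a nonzero period over $\cA^\times$.
\end{thm}

The criterion of \cite{MOY} asks for the pole, local distinction, and a local compatibility condition. At the places not mentioned above, the local conditions follow from the nonvanishing of the period of $\Pi$. Compatibility can fail only through a $1$-orthogonal constituent $U$ with $\mathrm{inv}(\cA_v)\dim U\notin\Z$. Our hypothesis excludes this, by Lemma \ref{forms} and Theorem \ref{main}(ii).

Now let $\chi$ be a Hecke character of $\EE$, trivial on $\A_\FF^\times$, with $\Pi\otimes\chi\cong\Pi$. By multiplicity one \cite{Ba}, multiplication of automorphic forms by $\chi^{-1}$ is a $\chi$-operator $\bigotimes_vT_v$ on $\Pi^\cA$. It fixes the period against any Hecke character $\gamma$ of $\FF$. If that period is nonzero, it factors by (F1), and we obtain
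\begin{equation}\label{product}
\prod_v\lambda_{\gamma_v}(T_v)=1.
\end{equation}

\section{Proof of Theorem \ref{main}}
Let $\alpha\in X_\pi$ and $\chi\in Y_\pi$. Let $s$ be a $\chi$-operator on $V$, of any determinant, that preserves $V_+,V_0,V_-$. Define $e_\alpha(s)$ by $f(B^s)=e_\alpha(s)f(B)$ for $f\in\cF_\alpha$. Then $e_\alpha(s)^n=\det(s)^{2r}$. The functions in $\cF_\alpha$ are homogeneous of degree $r$, so $e_\alpha(z)=z^{2r}$ for a scalar $z$. The main step is the following comparison.

\begin{prop}\label{ratio}
Let $\alpha,\beta\in X_\pi$, and let $T$ be a $\chi$-operator on $\pi$. Then
\[\lambda_\beta(T)/\lambda_\alpha(T)=e_\beta(s)/e_\alpha(s).\]
\end{prop}

The left side does not depend on $T$. The right side is an $n$-th root of unity, and $s$ ranges over a connected set, so it does not depend on $s$.

We first check that the proposition implies part (i). The finite abelian group $\tH/F^\times H$ controls the action of $\tH$ on the coinvariants $\pi_H$, since $F^\times$ acts by scalars. By (F1), $\pi_H$ is thus a sum of lines indexed by $X_\pi$. An element $s\in\cS_\phi$ moves the line $\alpha$ to the line $\alpha\chi_s^{-1}|_{F^\times}$, both in $\pi_H$ and in $\cF=\bigoplus_{\alpha\in X_\pi}\cF_\alpha$. So the two traces of $s$ vanish unless $\chi_s\in Y_\pi$. In that case they are $\sum_\alpha\lambda_\alpha(T_s)$ and $\sum_\alpha e_\alpha(s)$.

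By the proposition, the character $s\mapsto\lambda_\alpha(T_s)/e_\alpha(s)$ is independent of $\alpha$. It is trivial on $\mu_n$, so it is a character of $Y_\pi$. Extend it to $Z_\pi$ and divide the normalization by it. Then $\pi_H\cong\cF$. Since $\pi_H=\bigoplus_\rho\rho\otimes(\tau_\rho)_H$, part (i) follows.

In the same way, part (iii) follows from
\begin{equation}\label{absolute}
\lambda_\alpha(T_\chi^\psi)=e_\alpha(s)\det(s)^{-2\iota}\qquad(2\iota\in\{0,1\}).
\end{equation}

We write $[x,y]=xyx^{-1}y^{-1}$. The next lemma will be used both at $F$ and at a split place.

\begin{lem}\label{pairing}
Let $\pi_1,\pi_2$ be irreducible representations of a group $C^\times$ as in Theorem \ref{HS}. Let $\ell,\ell'$ be nonzero forms on $\pi_1\otimes\pi_2$, equivariant under the diagonal $C^\times$ for characters $\gamma$ and $\gamma\kappa$. Let $T_1$ be a $\chi$-operator on $\pi_1$ and $T_2$ a $\chi^{-1}$-operator on $\pi_2$. Let $\lambda,\lambda'$ be the eigenvalues of $T_1\otimes T_2$ on $\ell,\ell'$. Then $\lambda'/\lambda=[T',T_1]$, where $T'$ is a $\kappa$-operator on $\pi_1$.
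\end{lem}
\begin{proof}
Both pairings are perfect, so $\ell'(u,v)=\ell(T'u,v)$ for a $\kappa$-operator $T'$. The commutator is a scalar, and
\[\ell'(T_1u,T_2v)=[T',T_1]\,\ell(T_1T'u,T_2v)=[T',T_1]\,\lambda\,\ell'(u,v).\qedhere\]
\end{proof}

\subsection*{Proof of Proposition \ref{ratio} and of (\ref{absolute})}
There are four parts:
\begin{itemize}
\item reduction to two kinds of blocks, in (A);
\item hyperbolic blocks, in (B);
\item transitive blocks, in (C);
\item the Whittaker normalization, in (D).
\end{itemize}

\subsection*{(A). Reduction to blocks}
Put $\kappa=\beta/\alpha$. By (F1), $\kappa_E\in Z_\pi$. The finite group $\Lambda=\langle\chi,\kappa_E\rangle$ permutes the constituents of $V_0$ by twisting. We have $\chi^\sigma=\chi^{-1}$, $\kappa_E^\sigma=\kappa_E$ and $U^{[\beta]}=U^{[\alpha]}\otimes\kappa_E$. So $[\alpha]$ and $[\beta]$ induce the same involution on the set of $\Lambda$-orbits. Hence $V$ is a sum of $s$-stable blocks of two kinds.
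\begin{itemize}
\item A \emph{hyperbolic} block is $V_1\oplus V_2$, where $V_1$ has a single exponent and is $\Lambda$-stable, and $V_2\cong V_1^{[\alpha]}\cong V_1^{[\beta]}$. These come from $V_+\oplus V_-$ and from the pairs of orbits that are exchanged. On such a block we use only forms for which $V_1$ and $V_2$ are isotropic.
\item A \emph{transitive} block is the sum of the constituents in one $\Lambda$-orbit of $V_0$ that is stable under $[\alpha]$.
\end{itemize}
Each block $V_b$ has $\iota\dim V_b\in\Z$, and we use this integer as its $r$. By Lemma \ref{forms} and part (ii), the tempered representation attached to a transitive block is both $\alpha$- and $\beta$-distinguished. To a hyperbolic block we attach the representation $\pi_1\otimes\pi_2$ of $C^\times\times\sigma C^\times$, with its two $C^\times$-equivariant pairings.

Choose a $\chi$-operator $T_b$ for each block, and let $T$ be the operator they induce on the standard module and on $\pi$. We claim that, for $\gamma=\alpha,\beta$,
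\begin{equation}\label{mult}
\lambda_\gamma(T)=\prod_b\lambda_\gamma(T_b),\qquad e_\gamma(s)=\prod_be_\gamma(s|_{V_b}).
\end{equation}
The second identity follows by restricting $f\in\cF_\gamma$ to block diagonal forms. For the first, apply Lemma \ref{induce} three times:
\begin{enumerate}[(1)]
\item with $\sigma P=P^-$, to each hyperbolic block of exponent $0$;
\item with $\sigma P=P$, to the product of all blocks of exponent $0$;
\item with $\sigma P=P^-$, to the standard module.
\end{enumerate}
This gives a nonzero form on the standard module with eigenvalue $\prod_b\lambda_\gamma(T_b)$. By Lemma \ref{orbits}(i) it is proportional to the pullback of the form on $\pi$. This proves \eqref{mult}, so it suffices to treat one block.

\subsection*{(B). Hyperbolic blocks}
Here $C$ has degree $n_1=n/2$ and invariant $r/n_1$. Write $s=s_1\oplus s_2$, and let $t$ be a $\kappa_E$-operator on $V_1$. Write $c=[t,s_1]=zc_0$, with $z\in\mu_{n_1}$ and $c_0$ in the identity component of $\Aut(\phi|_{V_1})\cap\SL(V_1)$. By Lemma \ref{pairing} and Theorem \ref{HS},
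\[\lambda_\beta(T)/\lambda_\alpha(T)=z^r.\]

A form on the block is determined by its restriction $b$ to $V_1\times V_2$. The map $b\mapsto b(t\,\cdot,\cdot)$ identifies $\cB_\alpha$ with $\cB_\beta$. It multiplies determinants by a constant, so it also identifies $\cF_\alpha$ with $\cF_\beta$. Since $ts_1=cs_1t$, we get, for $0\neq f\in\cF_\alpha$,
\[e_\beta(s)/e_\alpha(s)=f\big(b(c\,\cdot,\cdot)\big)/f(b)=z^r.\]
The last equality holds because $f$ is homogeneous of degree $r$ and, by connectedness, is unchanged by $c_0$.

\subsection*{(C). Transitive blocks}
Twist so that $\alpha=1$. Then $\beta=\kappa$ has finite order.

\smallskip\noindent\emph{Step 1. We can choose $s$, $B\in\cB_\alpha$ and $B_\beta\in\cB_\beta$ with $B^s=c_\alpha B$ and $B_\beta^s=c_\beta B_\beta$ for some scalars $c_\alpha,c_\beta$.}

Let $V^j$, $j\in\Z/l$, be the sums of the $\chi$-orbits of constituents, numbered so that $V^{j}\otimes\kappa_E\cong V^{j+1}$. For some $a$, the involutions $[\alpha]$ and $[\beta]$ act by $j\mapsto a-j$ and $j\mapsto a+1-j$. Together they have two fixed points, hence $l+1$ orbits.

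Start with any $s$. The space of $\alpha$-orthogonal forms on $V^j+V^{a-j}$ is a sum of lines, one for each $[\alpha]$-orbit of constituents. These lines are permuted cyclically by $s$. So an eigenvector of $s$ has all its coordinates nonzero and is non-degenerate. Choose one, with eigenvalue $p_j$. In the same way choose $\beta$-orthogonal eigenvectors on $V^j+V^{a+1-j}$, with eigenvalues $p'_j$.

Now multiply $s$ by a scalar $x_j$ on each $V^j$. We must solve the $l+1$ equations
\[x_jx_{a-j}\,c_\alpha^{-1}=p_j^{-1},\qquad x_jx_{a+1-j}\,c_\beta^{-1}=p_j'^{-1}.\]
The left sides define a homomorphism $(\C^\times)^{l+2}\to(\C^\times)^{l+1}$. On its kernel $x_{j+1}/x_j=c_\beta/c_\alpha$, and this is an $l$-th root of unity. So the kernel has dimension one, and the homomorphism is surjective.

\smallskip\noindent\emph{Step 2. The Heisenberg group.}

Define $t$ by $B_\beta=B(t\,\cdot,\cdot)$. It is a $\kappa_E$-operator. Putting $\zeta=c_\beta/c_\alpha$, we have
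\begin{equation}\label{zeta}
[t,s]=\zeta,\qquad e_\beta(s)/e_\alpha(s)=\zeta^r.
\end{equation}
It remains to prove that $\lambda_\beta(T)/\lambda_\alpha(T)=\zeta^r$.

Let $q$ be the order of $\zeta$, and let $\cH=\C^\times\langle s,t\rangle$. Its centre is $\C^\times\langle s^q,t^q\rangle$. Define an automorphism $h\mapsto h^*$ of $\GL(V)$ by $B(hu,h^*v)=B(u,v)$. Applying \eqref{orth} to $B$ and $B_\beta$ gives
\begin{equation}\label{star}
\phi(x)^*=\phi(wxw^{-1}),\quad h^{**}=\phi(w^2)h\phi(w^2)^{-1},\quad s^*=c_\alpha^{-1}s,\quad t^*=\kappa(w)t^{-1}.
\end{equation}
In particular $\cH^*=\cH$.

By transitivity, $V$ is irreducible under the group $\cH\phi(WD_E)$, in which $\cH$ is normal. The $\cH$-isotypic components of $V$ are the joint eigenspaces of $s^q$ and $t^q$. Let $U$ be one of them. Its stabilizer in $W_E$ is $W_{E'}=\ker\chi^q\cap\ker\kappa_E^q$. The extension $E'/F$ is Galois, and $V=\Ind_{E'}^EU$ by Clifford theory.

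The form $B$ pairs $U$ with exactly one component, say $\phi(y)U$ with $y\in W_E$. Replace $w$ by $y^{-1}w$, and compose both forms with $\phi(y)$ in the second variable. This preserves \eqref{orth} and changes none of $s,t,\zeta$. Now $B$ is non-degenerate on $U$, and the second relation in \eqref{orth} gives $w^2\in W_{E'}$. Hence $W_{E'}\cup wW_{E'}=W_{F'}$ for a field $F'$ with $[E':F']=2$.

Write $U=\Theta\otimes V'$, where $\Theta$ is the irreducible $q$-dimensional representation of $\cH$ in $U$. Put $k=\dim V'$. Each element of $WD_{E'}$ normalizes $\mathrm{End}(\Theta)$, so it acts on $U$ by a pure tensor. By Schur's lemma, $B|_U=B_\Theta\otimes B'$.

\smallskip\noindent\emph{Step 3. Globalizing the finite data.}

By \eqref{star} we can form $\cW=\cH\rtimes W_F$, where $W_E$ acts through conjugation by $\phi$ and $w$ acts by $*$. For $K=E,E',F'$ put $\cW_K=\cH\rtimes W_K$. Then $\cW_E$ acts on $V$, and $B$ is $1$-orthogonal for the pair $\cW_E\subset\cW$.

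The form $B_\beta$ is an eigenvector of $\cW$, which extends $\kappa$ to a character of $\cW$. Commutation with $s$ extends $\chi$ to $\cW_E$. Thus $s$ and $t$ are still a $\chi$-operator and a $\kappa$-operator. Since $B^s$ is proportional to $B$, we have $\As(\chi)=1$. It follows that $\ker\chi\cap\ker\kappa$ is a normal subgroup of finite index in $\cW$. It is contained in $\cW_{E'}$.

Let $\Gamma$ be the quotient, and $\Gamma_K$ the image of $\cW_K$. The group $\Gamma_E$ is abelian on at most two generators. So it is a quotient of $\Gal_{\mathbb Q_{p'}}$ for any prime $p'\equiv1\bmod|\Gamma|$. Lemma \ref{galois} gives a surjection $\Gal_\FF\to\Gamma$ and two places:
\begin{itemize}
\item $v_0$, where $\FF_{v_0}=F$ and the local map is induced by $W_F\subset\cW$;
\item $v_1$, where the decomposition group is $\Gamma_E$.
\end{itemize}
Let $\EE,\EE',\FF'$ be the fixed fields of $\Gamma_E,\Gamma_{E'},\Gamma_{F'}$. Each has a single place above $v_0$, with completion $E,E',F'$ respectively. The place $v_1$ splits in $\EE$. We now regard $\kappa$ as a Hecke character of $\FF$, and $\chi$ as a Hecke character of $\EE$ trivial on $\A_\FF^\times$.

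The projective representation of $\cW_{E'}$ on $\Theta$ factors through $\Gamma_{E'}$. By Tate's theorem \cite[\S6]{Se}, its pullback to $\Gal_{\EE'}$ lifts to a representation $\vartheta$. The forms $B_\Theta$ and $B_\Theta(t\,\cdot,\cdot)$ are eigenvectors for the Asai representation of $\vartheta$ relative to $\EE'/\FF'$, and the ratio of their characters is $\kappa$. Indeed, these statements depend only on the projective representation. Twist $\vartheta$ by a unitary Hecke character so that $B_\Theta$ is invariant. Then
\begin{equation}\label{theta}
\As(\vartheta)\text{ contains }1\text{ and }\kappa|_{W_{\FF'}}.
\end{equation}
At $v_0$ we can write $U=\vartheta_{v_0}\otimes\phi'$ for a representation $\phi'$ of $WD_{E'}$ on $V'$. It is irreducible, and the form $B'$ shows that it is $1$-orthogonal. By (F2) it corresponds to a distinguished square-integrable representation $\delta$ of $\GL_k(E')$.

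\smallskip\noindent\emph{Step 4. The cuspidal representation.}

Let $u$ be a place of $\EE'$ above $v_1$. Its decomposition group over $\EE$ is all of $\Gal(\EE'/\EE)$. The representation $\vartheta_u$ is irreducible, since its projective image contains $s$ and $t$. Choose a unitary character $\xi$ of $\EE_u'^\times$ such that the restriction of $\xi^q\det\vartheta_u$ to the units has trivial stabilizer in $\Gal(\EE'/\EE)$. This is possible because the logarithm identifies an open subgroup of the units, Galois-equivariantly, with a lattice in $\EE'_u$.

Apply Lemma \ref{glob} to $\EE'/\FF'$. We get a cuspidal $\Pi'$ on $\GL_k(\A_{\EE'})$, with an Asai pole, such that $\Pi'_{v_0}=\delta$ and $\Pi'_u$ is an unramified twist of $\xi\,\mathrm{St}_k$.

The representation $\vartheta$ permutes the $q$ eigenlines of $s$ transitively. So it is induced from a character of the cyclic extension of $\EE'$ cut out by $\chi$. Also $\EE'/\EE$ is abelian. Cyclic base change and automorphic induction \cite{AC,He} therefore give isobaric automorphic representations
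\[\Pi_1=\vartheta\boxtimes\Pi'\ \text{ of }\GL_{qk}(\A_{\EE'}),\qquad\Pi=\mathrm{AI}_{\EE'/\EE}\Pi_1\ \text{ of }\GL_n(\A_\EE),\]
with the expected parameters at all places. By the choice of $\xi$ and Mackey's criterion, both are square-integrable at the place determined by $u$. So both are cuspidal. The parameter of $\Pi_{v_0}$ is $\phi$, and $\Pi\otimes\chi\cong\Pi$.

Let $\gamma\in\{1,\kappa\}$. We claim that $L^S(\Pi,\As\otimes\gamma^{-1})$ has a pole at $1$. The restriction of $\As(\vartheta)$ to $W_{\EE'}$ is $\mathrm{End}(\Theta)$. This is a sum of characters, with eigenvectors $s^it^j$. So each constituent of $\As(\vartheta)$ is a character or is induced from a character of $W_{\EE'}$. Hence $L^S(\Pi_1,\As\otimes\gamma^{-1})$ is a product of twisted Asai and Rankin--Selberg $L$-functions of $\Pi'$. By \eqref{theta} one factor is $L^S(\Pi',\As)$. No factor vanishes at $1$, so the product has a pole.

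Next, the Asai representation of an induced representation is the sum of the tensor products of two conjugates of the inducing one. The group $\Gal(\EE'/\FF)$ permutes these summands, and its subgroup $\Gal(\EE'/\EE)$ of index two acts freely. A free orbit contributes a Rankin--Selberg $L$-function to $L^S(\Pi,\As\otimes\gamma^{-1})$. An orbit with stabilizer of order two contributes a twisted Asai $L$-function of a conjugate of $\Pi_1$. One of these is $L^S(\Pi_1,\As\otimes\gamma^{-1})$. Again no factor vanishes at $1$, and the claim follows.

\smallskip\noindent\emph{Step 5. The product formula.}

Let $\cA$ be the central simple $\FF$-algebra of degree $n$ with invariant $r/n$ at $v_0$, $-r/n$ at $v_1$, and $0$ elsewhere. Since $\Pi$ is conjugate self-dual, it is square-integrable at both places above $v_1$. By \cite{Ba} it is the transfer of a cuspidal $\Pi^\cA$, with $\Pi^\cA_{v_0}=\pi$. Apply Theorem \ref{MOY} to $\Pi^\cA$ and to its twist by an extension of $\kappa^{-1}$. The periods against $1$ and $\kappa$ are both nonzero, so \eqref{product} gives
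\[\prod_v\lambda_{\kappa_v}(T_v)/\lambda_1(T_v)=1.\]
At an archimedean place $\chi_v=1$, so the factor is $1$. At a finite place $v\ne v_0,v_1$ the factor is $1$ by \eqref{whit}.

At $v_1$, the operators $s$ and $t$ on $\Theta$ induce a $\chi$-operator and a $\kappa$-operator on the parameter of $\Pi$. Their commutator is still $[t,s]=\zeta$. By Lemma \ref{pairing} and Theorem \ref{HS}, the factor at $v_1$ is $\zeta^{-r}$. Hence the factor at $v_0$ is $\zeta^r$. This proves Proposition \ref{ratio}.

\subsection*{(D). The Whittaker normalization}
We use two elementary rules. Replacing $\tH$ by $g\tH g^{-1}$ multiplies $\lambda_\alpha(T)$ by $\chi(g)$. Replacing $\psi$ by $\psi(a\,\cdot)$ multiplies $T_\chi^\psi$ by $\chi(a)^{\pm n(n-1)/2}$.

Run (A) with $\beta=\alpha$ and with standard parabolic subgroups. Whittaker-normalized operators induce Whittaker-normalized operators, by the Jacquet integral and because $\chi(-1)=1$. To apply Lemma \ref{induce} we conjugate $\tH$ by some $g$, so that $\sigma$ exchanges paired blocks by $(h_1,h_2)\mapsto(\bar h_2,\bar h_1)$ and is of the given form on the other blocks.
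\begin{itemize}
\item For $A=M_m(D)$ we can take $g\in\GL_n(F)$, since all matrices in $\GL_n(F)$ with square $\epsilon$ are conjugate.
\item For $A=M_n(F)$, each hyperbolic block $V_1\oplus V_2$ contributes a factor in $\sqrt\varpi^{\dim V_1}F^\times$ to $\det g$, and $\chi^{\dim V_1}=1$.
\end{itemize}
In both cases $\chi(g)=1$. By \eqref{mult}, it suffices to prove \eqref{absolute} for one block.

For a hyperbolic block, the pairing is the mirabolic integral of (F3) for two Whittaker functions, so the left side of \eqref{absolute} is $1$. The space $\cF_\alpha$ is spanned by $(\det b)^{2\iota}$, so the right side is also $1$. For a transitive block with $A$ split, \eqref{absolute} is \eqref{whit}.

There remains a transitive block with $A=M_m(D)$ and $\alpha=1$. We use (C) with $B_\beta=B$, $t=1$ and $\vartheta=1$. Scale $s$ so that $s|_U=1$. Let $d$ be the order of $\chi$. Then $2m=dk$, and $\Gamma=\Gal(E'/F)$ is dihedral of order $2d$. We keep the letter $w$ for the original element, and write $w'=y^{-1}w$ for its replacement in Step 2. Since $B$ pairs $U$ with $\phi(y)U$, we have $c_\alpha=\chi(y)$. Also $\det s=(-1)^{(d-1)k}=(-1)^k$. Let $\omega$ be the character of $\Gamma$ with $\omega|_{\Gamma_E}=\chi^m$ and $\omega(w')=(-1)^k$. It satisfies $\omega^2=1$, and
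\begin{equation}\label{omega}
e_\alpha(s)/\det s=\chi(y)^m(-1)^k=\omega(w)=\omega(\epsilon).
\end{equation}

If $k$ is even then $\omega=1$, and if $k$ is odd then $\chi^m\ne1$. In either case some $g\in\Gamma\setminus\Gamma_E$ has $\omega(g)=1$. In Step 3, add a place $v_2$ with decomposition group $\langle g\rangle$. In Step 4, prescribe twists of $\mathrm{St}_k$ at the places above $v_2$, chosen so that the parameter of $\Pi_{v_2}$ is multiplicity-free. Its conjugate self-dual constituents then come from the places that are non-split in $\EE'/\FF'$. They are $1$-orthogonal of dimension $k$. If $k$ is odd there are none, because $g$ is not conjugate to $w'$. By part (ii), $\Pi_{v_2}$ is distinguished by the inner form of invariant $\frac12$.

By class field theory and weak approximation, there is an $\epsilon'\in\FF^\times$ that is a local norm from $\EE$ exactly outside $\{v_0,v_2\}$, with $\epsilon'/\epsilon$ a square in $F$. Define $\cA\subset M_n(\EE)$ by \eqref{J} with $\epsilon'$ in place of $\epsilon$. Then $\cA_{v_0}$ is $\GL_n(F)$-conjugate to $A$. Theorem \ref{MOY} applies, so \eqref{product} holds with $\gamma=1$. Multiplication by $\chi^{-1}$ fixes the global Whittaker coefficient for $\psi_\FF\circ\mathrm{tr}_{\EE/\FF}$. We may therefore take every $T_v$ to be Whittaker-normalized. By the second rule, the choice of $\psi_\FF$ does not matter.

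We claim that $\lambda_1(T_v)=\omega_v(\epsilon')$ for every $v\neq v_0$. At $v_2$ and at the archimedean places, $\chi_v$ and $\omega_v$ are trivial. At any other place, write $\epsilon'=y_v\bar y_v$ and $\EE_v=\FF_v[j]$ with $\bar j=-j$. Then
\[\cA_v=g_vM_n(\FF_v)g_v^{-1},\qquad g_v=\begin{pmatrix}y_v1_m&y_vj1_m\\1_m&-j1_m\end{pmatrix},\]
because $J\bar g_v=\bar y_vg_v$. We have $\det g_v=(-2y_vj)^m$ and $\chi_v(j)=\pm1$. So \eqref{whit} and the two rules give
\[\lambda_1(T_v)=\chi_v(y_vj)^m\chi_v(j)^{m(2m-1)}=\chi_v(y_v)^m=\omega_v(\epsilon').\]
Since $\prod_v\omega_v(\epsilon')=1$, we conclude that $\lambda_1(T_{v_0})=\omega(\epsilon)$. With \eqref{omega}, this proves \eqref{absolute} and completes the proof of Theorem \ref{main}.\qed

\begin{coro}
Let $G=\SL_n(E)$, and use the Whittaker normalization, so that $\Pi_\phi$ is indexed by the characters $\rho$ of $Z_\pi$. Then
\[\dim\Hom_H(\tau_\rho,\C)=\frac{|Y_\pi|}{|Z_\pi|}\,\#\{\alpha\in X_\pi:e_\alpha=\rho|_{Y_\pi}\}.\]
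For $H=\SL_n(F)$ this equals $|X_\pi||Y_\pi|/|Z_\pi|$ if $\rho|_{Y_\pi}=1$, and $0$ otherwise.
\end{coro}
\begin{proof}
Each $Z_\pi$-orbit in $X_\pi$ has $|Z_\pi|/|Y_\pi|$ elements and contributes $\Ind_{Y_\pi}^{Z_\pi}e_\alpha$ to $\cF$. If $r=0$, then $e_\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
Fix $\alpha\in X_\pi$. By (F2), Schur's lemma and Hilbert's Theorem 90, the map $\beta\mapsto\xi=(\beta/\alpha)_E$ is a bijection $X_\pi\to Z_\pi^\sigma$. For $\chi_s\in Y_\pi$, equation \eqref{zeta} gives $e_\beta(s)=\langle\xi,\chi_s\rangle^re_\alpha(s)$. Summing over $\xi$, we see that the trace of $s$ on $\cF$ vanishes unless $\chi_s\in Y_{\pi,r}$.

If $\chi_s\in Y_{\pi,r}$, then $s$ acts on $\cF$ by the scalar $e_\alpha(s)$. It also acts by a scalar on every $\rho$. Indeed, commutators in $\cS_\phi$ lie in $\mu_n$, which acts on $\rho$ and on $\cF$ by the same character. By orthogonality of characters, the multiplicity of $\rho$ in $\cF$ is
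\[|Z_\pi^\sigma|\,|Y_{\pi,r}|\dim\rho\,/\,|Z_\pi|\]
if the two scalars agree for all such $s$, and is $0$ otherwise.

The representations $\rho$ form a single orbit under twisting by characters of $Z_\pi$. So the scalars agree for exactly $|\Pi_\phi|/|Y_{\pi,r}|$ of them. Finally $(\dim\rho)^2|\Pi_\phi|=|Z_\pi|$.
\end{proof}

Table \ref{tab} evaluates Theorem \ref{discrete} in some cases. Its first four rows are the patterns found in \cite{Lu}.

\begin{table}[h]
\renewcommand*{\arraystretch}{1.3}
\caption{Square-integrable packets, with $A$ a division algebra of prime degree $n$}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&$|Z_\pi|$&$|Z_\pi^\sigma|$&$|Y_{\pi,r}|$&$|\Pi_\phi|$&multiplicities\\\hline
$2$&$1$&$1$&$1$&$1$&$\{1\}$\\
$2$&$2$&$2$&$2$&$2$&$\{2,0\}$\\
$2$&$4$&$2$&$2$&$4$&$\{1,1,0,0\}$\\
$2$&$4$&$4$&$1$&$4$&$\{1,1,1,1\}$\\\hline
odd&$n$&$1$&$n$&$n$&$\{1,0,\dots,0\}$\\
odd&$n$&$n$&$1$&$n$&$\{1,1,\dots,1\}$\\
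odd&$n^2$&$n$&$1$&$1$&$\{1\}$\\\hline
\end{tabular}
\end{table}

\begin{rem}\label{example}
The nonzero multiplicities in a tempered packet can differ. Let $\Gamma_E$ be the product of the quaternion group of order $8$ and the dihedral group of order $16$. Every finite $2$-group is a Galois group over some $2$-adic field. So we may choose $E/F$ and a surjection $W_F\to\Gamma_E\times\Z/2$ that maps $W_E$ onto $\Gamma_E$ and $w$ to the generator of $\Z/2$. For representations of $\Gamma_E$, an $\alpha$-orthogonal form is then a form with similitude character $\alpha_E$ that is symmetric or alternating according to $\alpha(w)$.

Let $U$ be the tensor product of faithful two-dimensional representations of the two factors. Its group $Z$ of self-twists is $(\Z/2)^3$, and the pairing $\langle\,,\rangle$ on $Z$ has a radical of order $2$. Let $S_2$ be the standard representation of $\SL_2(\C)\subset WD_E$, and take
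\[V=U\oplus\bigoplus_{\xi\in Z}\xi\otimes S_2,\qquad n=20,\qquad r=5.\]
Then $Y_\pi=Z_\pi=Z$. By Lemma \ref{forms}, the map $\alpha\mapsto\alpha_E$ identifies $X_\pi$ with $Z\setminus\{1\}$.

On the second summand a form is given by a symmetric or alternating monomial matrix of size $8$. The branch of $(\det B)^{1/4}$ is the product of its four independent entries or its Pfaffian. Both are invariant under the translations of $Z$, which are even permutations. So the ratios $e_\beta/e_\alpha$ come from $U$ alone, and $e_\beta/e_\alpha=\langle(\beta/\alpha)_E,\cdot\rangle$. Among the seven characters $e_\alpha$, three occur twice and one occurs once. The packet has eight members, with multiplicities
\[\{2,2,2,1,0,0,0,0\}.\]
\end{rem}

\end{document}
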